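\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\sU}{\mathfrak{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ii}{\mathfrak{i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
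\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Higher periods and the Torelli theorem for supersymmetric curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The period matrix of a supersymmetric curve loses most of the information about its odd moduli. To a supersymmetric curve with ineffective theta characteristic we attach a tower of ordinary complex manifolds, its higher Albanese manifolds, and we prove a Torelli theorem for the third one. In every genus $g\ge 2$, the corresponding period map is injective on points and is an immersion of the bosonic quotient of supermoduli space. The second Albanese manifold is enough for a general curve of genus $g\geq 3$, but not for all curves. In the last part of the paper we treat arbitrary spin structures by twisting the periods with unitary characters. We prove a local Torelli theorem for Prym varieties and, for $g\geq 4$, we determine exactly which first order deformations of the twisted Hodge structures come from supersymmetric curves.
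\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric (susy) curves are the worldsheets of superstring theory. Besides the $3g-3$ moduli of its underlying spin curve, a susy curve of genus $g\geq 2$ has $2g-2$ anticommuting moduli. By the Torelli theorem, the moduli of a Riemann surface can be read from its Hodge theory. The aim of this paper is to prove a corresponding statement for susy curves.

Let us explain what such a statement can be. Codogni and Viviani \cite{CV} constructed the moduli superstack $\sM_g$ and its \emph{bosonic quotient} $\sM_g/\Gamma$. The latter is the ordinary non-reduced stack whose local functions are the even functions on $\sM_g$. They showed that every morphism from $\sM_g$ to a complex superspace factors through $\sM_g/\Gamma$. Hence the most that a period map can do is to embed $\sM_g/\Gamma$.

The usual period map is defined on the open substack $\sU_g\subset \sM_g$ where the theta characteristic $L$ has no sections, and it is nowhere an immersion of $\sU_g/\Gamma$. Indeed, its differential is a surjection from a space of dimension $2g(g-1)$ to a space of dimension $g(g+1)/2$, see \cite[Section 6.3]{CV}. Later work has clarified the image of this map: Felder, Kazhdan and Polishchuk \cite{FKP}, Shen \cite{Shen}, and Donagi and Noja \cite{DN} determined the least power of the Schottky ideal that vanishes on it. As far as we know, no Hodge theoretic invariant in the literature has been shown to recover the information that the period matrix loses.

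We give two such invariants. The first comes from the fundamental group, and the second from cohomology with twisted coefficients. We now describe the results, following the order of the sections.

\smallskip

In Section \ref{sec:local} we prove a variational formula for the monodromy of multivalued maps from a susy curve to an algebraic group (Proposition \ref{P:var}). All our differentials are computed from it. For the additive group it is the formula of D'Hoker and Phong \cite{DP}, see also \cite[Section 8.3]{Wit} and \cite{FKP}. We express it on $C\times C$, as in \cite{DW} and \cite{CV}.

In Section \ref{sec:higher} we extend to susy curves the higher Albanese manifolds of Hain and Zucker \cite{HZ}. Let $G_k$ be the complex unipotent completion of class $k$ of the fundamental group $\pi$. A susy curve in $\sU_g$ determines a conjugacy class of subgroups $F\subset G_k$, and it maps to the ordinary complex manifold $\pi\backslash G_k/F$. This gives period maps
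$$P_k\colon \sU_g/\Gamma\longrightarrow \N_{g,k}$$
to ordinary smooth stacks, and $P_1$ is the period map of \cite{CV}. For a Riemann surface, $P_k$ is computed by iterated integrals of length at most $k$, and $P_2$ records the period matrix and the harmonic volume.

Section \ref{sec:torelli} contains our main result. By an immersion we mean a map which is injective on Zariski tangent spaces, so that on \'etale charts it is locally a closed embedding.

\begin{theoremalpha}[= Theorem \ref{T:torelli}]\label{T:A}
For every $g\geq 2$, the period map $P_3\colon \sU_g/\Gamma\to\N_{g,3}$ is injective on complex points and is an immersion at every point. In particular, every even holomorphic function of the moduli is locally a holomorphic function of the periods $P_3$.
\end{theoremalpha}

Thus $\sU_g/\Gamma$, with all its nilpotents, is locally a closed subspace of a classical period domain. The index $3$ cannot be lowered.

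\begin{theoremalpha}[= Theorem \ref{T:second}]\label{T:B}
\noindent
\begin{enumerate}
\item If $g\geq 3$, then $P_2$ is an immersion on a dense Zariski open subset of $\sU_g/\Gamma$.
\item The map $P_2$ is not an immersion at any hyperelliptic point. For all $d,e\geq 3$, it also fails to be an immersion at some non-hyperelliptic points of genus $(d-1)(e-1)$.
\end{enumerate}
\end{theoremalpha}

The idea of turning to the fundamental group comes from the classical theory. Harris \cite{Har} used the harmonic volume to detect the directions normal to the hyperelliptic locus, and Hain \cite{Hain} and Pulte \cite{Pul} used $\pi$ to recover a marked point. Our proof rests on Theorem \ref{T:codiff}, which identifies the image of the codifferential of $P_k$ with the span of certain products involving the Szeg\H{o} kernels of all unipotent bundles of index at most $k$. One can then choose bundles of rank three for which these products give the individual monomials $\eta_a\eta_b$ in suitable odd coordinates. Theorem \ref{T:B} also uses the geometry of the Scorza correspondence.

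\smallskip

In Section \ref{sec:twisted} we allow any spin structure, including the odd ones and the vanishing theta-nulls. Let $J=\mathrm{Pic}^0(C)$ and $\Theta=\{\xi\in J: h^0(L\otimes\xi)>0\}$. Each $\xi\notin\Theta\cup\{0\}$ defines a twisted period map $P^\xi$ near the split susy curve $C_L$. Its differential takes values in the fibre at $\xi$ of the vector bundle $\Q$ on $J\setminus\{0\}$ with fibres $H^1(\xi)\otimes H^1(\xi^{-1})$. A superscript $+$ denotes invariants under the involution which inverts $\xi$ and exchanges the factors.

\begin{theoremalpha}[= Theorems \ref{T:twisted} and \ref{T:prym}]\label{T:C}
Let $(C,L)$ be any spin curve of genus $g\geq 3$.
\begin{enumerate}
\item The differentials of the maps $P^\xi$ define an injection
$$T_{[C_L]}(\sM_g/\Gamma)\longrightarrow H^0\big(J\setminus\{0\},\Q(\Theta)\big)^+,$$
which is an isomorphism if $g\geq 4$.
\item Let $\ell$ be a prime larger than a bound depending only on $g$. Consider the cyclic \'etale covers of degree $\ell$ whose non-trivial characters lie outside $\Theta$. Their Prym varieties are ordinary abelian varieties, and their period matrices together define an immersion of $\sM_g/\Gamma$ at $[C_L]$.
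\end{enumerate}
\end{theoremalpha}

For $g\geq 4$, part (1) says that every polarized first order deformation of the twisted Hodge filtrations, with at most a simple pole along $\Theta$, comes from a unique tangent vector to $\sM_g/\Gamma$. The proof uses the Fourier--Mukai transform and a multiplication theorem of Pareschi and Popa \cite{PP}. Genus two is covered by Remark \ref{R:genus2}. A super Prym period for double covers in genus two appears in the work of Aoki, D'Hoker and Phong \cite{ADP}. For Torelli theorems with unitary coefficients on ordinary curves, see \cite{LLS}.

Some questions remain open. In \cite{CV} it is asked whether the coarse space of $\sM_g$ is a moduli space of classical objects. Theorems \ref{T:A} and \ref{T:C} give classical objects that $\sM_g/\Gamma$ parametrizes faithfully, but we do not characterize the image of our period maps beyond first order. We also do not know whether the curves of Proposition \ref{P:separated} are the only ones where $P_2$ fails to be an immersion.

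\section{Susy curves and local systems}\label{sec:local}

We use the language of \cite{CV} for complex superspaces, superstacks and susy curves. Throughout, $(C,L)$ is a spin curve of genus $g\geq 2$, $K=L^2$ is its canonical bundle, and $C_L$ is the associated split susy curve. We write tensor products of bundles by juxtaposition, and we set
$$V=H^0(C,KL),\qquad W=H^0\big(C\times C,\,KL\boxtimes KL(\Delta)\big).$$
We have $\dim V=2g-2$. Since $H^1(KL)=0$, the residue along the diagonal gives an exact sequence
\begin{equation}\label{E:W}
0\to V\otimes V\to W\xrightarrow{\ \Res\ } H^0(K^2)\to 0 .
\end{equation}
Whenever a local coordinate $z$ has been chosen at a point, values of sections at that point are taken in the frame given by a square root of $dz$.

We write $\pi$ for the deck group of the universal cover $\widetilde C\to C$. To a representation $\EE$ of $\pi$ we associate the bundle $E$ whose sections are the $\EE$-valued functions with $e(\gamma z)=\gamma e(z)$. If $X\to B$ is a susy curve and the space underlying $B$ is a ball, then $\widetilde X$ is the universal cover of $X$. A morphism from a superspace to an ordinary manifold is given by even functions, so it factors through the bosonic quotient.

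\subsection{A Kuranishi family}\label{S:kur}
We recall the standard description of the odd moduli by gluing. Take a Kuranishi family of the spin curve $(C,L)$ over a ball $B_0$. Choose distinct points $q_1,\dots,q_{2g-2}\in C$ such that evaluation at these points is an isomorphism $V\to\C^{2g-2}$. Extend them to sections, and choose superconformal coordinates $(z_a,\theta_a)$ centred at $q_a$ on the associated split susy curve.

Pull this curve back to $B=B_0\times\C^{0|2g-2}$, with odd coordinates $\eta_a$, and reglue a disc around each $q_a$ by the superconformal automorphism
$$1+\eta_a z_a^{-1}(\partial_{\theta_a}-\theta_a\partial_{z_a}).$$
We obtain a susy curve $X\to B$. A function $f_0+\theta_af_1$ on the punctured disc is regular on $X$ if and only if
\begin{equation}\label{E:regular}
f_0+\eta_a z_a^{-1}f_1\quad\text{and}\quad f_1+\eta_a z_a^{-1}\partial_{z_a}f_0\quad\text{are holomorphic at } z_a=0 .
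\end{equation}
The Kodaira--Spencer class of $\partial/\partial\eta_a$ in $H^1(L^{-1})=V^*$ is, up to a non-zero constant, the evaluation at $q_a$. So the Kodaira--Spencer map is bijective and $X\to B$ is a Kuranishi family for $C_L$, see \cite{LR} and \cite[Section 4.4]{CV}. After shrinking, $B/\Gamma$ is an \'etale chart of $\sM_g/\Gamma$.

\subsection{The cotangent space of $\sM_g/\Gamma$}
Let $(R,\m)$ be the local ring of $B/\Gamma$ at $0$. Restricting to $B_0$ and to $\{0\}\times\C^{0|2g-2}$ gives
$$\m/\m^2=H^0(K^2)\oplus\textstyle\bigwedge^2V .$$
Here $s\in V$ is identified with $\sum_a s(q_a)\eta_a$. To normalize the first summand, let $z$ be a coordinate centred at a point $q$. The \emph{Schiffer variation} at $q$ is the deformation of $C$ over $\C[\epsilon]/(\epsilon^2)$ on which $f$ is regular at $q$ if $f-\epsilon z^{-1}\partial_zf$ is holomorphic. These variations span $T_0B_0$, and we let $Q\in H^0(K^2)$ take the value $Q(q)$ on them.

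We define
\begin{equation}\label{E:cl}
\cl\colon W\to \m/\m^2,\qquad \cl(\psi)=\Res\psi+\sum_{a\neq b}\psi(q_a,q_b)\,\eta_a\eta_b .
\end{equation}
On $V\otimes V$ this is the exterior product. By \eqref{E:W}, the map $\cl$ is surjective with kernel $\Sym^2V$. It is invariant under the involution $\psi(x,y)\mapsto-\psi(y,x)$, which acts as $-1$ on $\Sym^2V$. Therefore it identifies the tangent space with the invariant linear forms:
\begin{equation}\label{E:tangent}
T_{[C_L]}(\sM_g/\Gamma)=(W^*)^+ .
\end{equation}
This is the description of \cite{DW} and \cite[Section 6.3]{CV}.

\subsection{Szeg\H{o} kernels}
A vector bundle $E$ of degree zero is \emph{admissible} if $H^0(LE)=0$. Then $LE$ and $LE^*$ have no cohomology, so the residue map
$$H^0\big(C\times C,LE\boxtimes LE^*(\Delta)\big)\to H^0(C,\End E)$$
is bijective. The \emph{Szeg\H{o} kernel} $S_E$ is the section with polar part $\mathrm{id}/(z(x)-z(y))$, see \cite{BZB}. The unique meromorphic section of $LE$ with simple poles of residues $e_i$ at given points $y_i$ is $\sum_i S_E(x,y_i)e_i$. By uniqueness, $S_{E^*}(x,y)$ is the transpose of $-S_E(y,x)$.

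For $\omega\in H^0(KE)$ and $\omega'\in H^0(KE^*)$ we put
$$[\omega'|\omega]_E=\omega'(x)\,S_E(x,y)\,\omega(y)\in W .$$
Its residue is the quadratic differential $\omega'\omega$. Let $\lambda\colon E_1\to E_2$ be a map of admissible bundles. Then $\lambda(x)S_{E_1}-S_{E_2}\lambda(y)$ is a holomorphic section of $LE_2\boxtimes LE_1^*$, so it vanishes. Hence
\begin{equation}\label{E:natural}
[\omega'|\lambda\omega]_{E_2}=[\lambda^*\omega'|\omega]_{E_1}.
\end{equation}

\subsection{The variational formula}
Let $t\in Z^1(\pi,\EE)$ and $\omega'\in H^0(KE^*)$. We write $\langle t,\omega'\rangle$ for the Serre pairing of $\omega'$ with the image of $t$ in $H^1(C,E)$, normalized as follows. If $u$ is a meromorphic function on $\widetilde C$ with $u(\gamma z)=\gamma u(z)-t(\gamma)$, then the polar parts of $u$ descend to $C$, and
\begin{equation}\label{E:pairing}
\langle t,\omega'\rangle=\sum_{x\in C}\Res_x\omega' u .
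\end{equation}

\begin{proposition}\label{P:var}
Let $X\to B$ be the family of Section \ref{S:kur}. Let $G$ be a complex linear algebraic group and $I$ a closed normal subgroup, with Lie algebra $\ii$. Let $\rho\colon\pi\to G$ and $\sigma\colon\pi\to G(R)$ be homomorphisms that agree modulo $I$, and let $\Psi\colon\widetilde X\to I$ be a morphism such that
$$\Psi(\gamma z)=\rho(\gamma)\,\Psi(z)\,\sigma(\gamma)^{-1}.$$
Let $\sigma_0$ be the value of $\sigma$ at $0$, and write $\sigma\equiv(1+t)\sigma_0$ modulo $\m^2$. Let $E$ be the bundle associated with $(\ii,\mathrm{Ad}\,\sigma_0)$, so that $t\in Z^1(\pi,\ii)\otimes\m/\m^2$. Let $\Psi_0$ be the restriction of $\Psi$ to $\widetilde C$, and put $\varphi=\Psi_0^{-1}d\Psi_0\in H^0(KE)$.

If $E$ is admissible, then
$$\langle t,\omega'\rangle=\cl\,[\omega'|\varphi]_E\qquad\text{for all }\omega'\in H^0(KE^*).$$
\end{proposition}

\begin{proof}
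We regard $G$ as a group of matrices and check the two components of $\m/\m^2$ separately.

On the Schiffer variation at $q$, write $\Psi=\Psi_0(1+\epsilon u)$. The function $u$ has values in $\ii$ and satisfies $u(\gamma z)=\mathrm{Ad}\,\sigma_0(\gamma)u(z)-t(\gamma)$, where $t$ is evaluated on this tangent vector. Its only pole on $C$ is a simple pole at $q$, with residue $\varphi(q)$. By \eqref{E:pairing}, the value of $\langle t,\omega'\rangle$ is $(\omega'\varphi)(q)$, as required.

Now restrict to $\{0\}\times\C^{0|2g-2}$. Away from the points $q_a$ the family is trivial. As $\Psi$ is even, modulo terms of degree at least three in the $\eta_a$ we can write
$$\Psi=\Psi_0\,(1+\theta u_1+u_2),$$
where $u_j$ has degree $j$ in the $\eta_a$. All products of the terms $\theta u_1$ and $u_2$ vanish to this order, so $u_1$ and $u_2$ have values in $\ii$. The transformation law of $\Psi$ says that $u_1$ is a section of $LE$ away from the $q_a$, and that $u_2(\gamma z)=\mathrm{Ad}\,\sigma_0(\gamma)u_2(z)-t(\gamma)$. By \eqref{E:regular}, both $u_1+\eta_a\varphi/z_a$ and $u_2+\eta_au_1/z_a$ are holomorphic at $q_a$. The first condition gives
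$$u_1(x)=-\sum_b\eta_b\,S_E(x,q_b)\varphi(q_b).$$
Since $\eta_a^2=0$, the product $\eta_au_1$ is holomorphic at $q_a$. The second condition then shows that $u_2$ has a simple pole at $q_a$, with residue $\sum_{b\neq a}\eta_a\eta_b\,S_E(q_a,q_b)\varphi(q_b)$. Formula \eqref{E:pairing} yields the second term of \eqref{E:cl}.
\end{proof}

\section{Higher periods of susy curves}\label{sec:higher}

\subsection{The period domains}
Fix standard generators $\mathsf a_1,\dots,\mathsf a_g,\mathsf b_1,\dots,\mathsf b_g$ of $\pi$, with homology classes $a_i,b_i$. Let $\bar\pi$ be the free group on the $\mathsf b_j$, viewed as the quotient of $\pi$ in which the $\mathsf a_i$ become trivial.

Fix $k\geq 1$. Let $\pi\to G=G_k$ be the universal homomorphism to a complex unipotent group of class at most $k$, and define $\bar\pi\to\bar G$ in the same way. The Lie algebra of $\bar G$ is free nilpotent of class $k$ on $g$ generators. Let $I$ be the kernel of $G\to\bar G$. The lower central series of $\mathrm{Lie}\,G$ induces a filtration $\ii=\ii^1\supset\dots\supset\ii^{k+1}=0$ of $\ii=\mathrm{Lie}\,I$.

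\begin{fact}[Labute \cite{Lab}]\label{F:labute}
The graded Lie algebra $\gr\mathrm{Lie}\,G$ is the truncation in degrees at most $k$ of the Lie algebra $\mathfrak p$ with generators $a_i,b_i$ and the single relation $\sum_i[a_i,b_i]=0$.
\end{fact}

\begin{definition}
A \emph{Hodge subgroup} of $G$ is a connected algebraic subgroup $F$ whose Lie algebra is generated by $g$ elements, and whose image in $G/[G,G]=H_1(C,\C)$ is spanned by the vectors $b_j'=b_j-\sum_i\tau_{ij}a_i$ for some $\tau$ in the Siegel space $\HH_g$. We denote by $\widetilde D_k$ the set of Hodge subgroups, and by $D_k$ the set of their conjugacy classes.
\end{definition}

The condition on the image says that it is a positive Lagrangian subspace. So the definition does not depend on the standard generators, and the mapping class group acts on $D_k$.

A Hodge subgroup surjects onto $\bar G$, because it surjects onto its abelianization. Its dimension is at most $\dim\bar G$, so $F\to\bar G$ is an isomorphism and $G=I\rtimes F$. Hence Hodge subgroups correspond to the lifts $\sigma\colon\bar\pi\to G$ of $\bar\pi\to\bar G$ such that $\sigma(\mathsf b_j)$ has class $b_j'$ for some $\tau\in\HH_g$. Writing $\sigma(\mathsf b_j)=\exp(x_j)\mathsf b_j$ with $x_j\in\ii$, we get $\widetilde D_k\cong\HH_g\times(\ii^2)^g$. This complex structure is the one induced by the Grassmannian of $\mathrm{Lie}\,G$.

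\begin{lemma}\label{L:domain}
The set $D_k$ is a complex manifold, and $\widetilde D_k\to D_k$ is a principal bundle. The tangent space of $D_k$ at the class of $\sigma$ is a subspace of $H^1(\bar\pi,\ii)$, where $\bar\pi$ acts through $\mathrm{Ad}\,\sigma$.
\end{lemma}

\begin{proof}
We first show that no non-zero element of $\mathfrak p$ commutes with both $b_1'$ and $b_2'$. Since $\tau$ is symmetric, $\sum[a_i,b_i']=\sum[a_i,b_i]$, so we may assume $b_j'=b_j$. By the diamond lemma, the words not containing $a_1b_1$ form a basis of the enveloping algebra of $\mathfrak p$. This set of words is stable under left and right multiplication by $b_2$. So, as in a free algebra, the centralizer of $b_2$ is $\C[b_2]$. In the same way the centralizer of $b_1$ is $\C[b_1]$, and the claim follows.

Since $G=I\rtimes F$, conjugacy classes of Hodge subgroups are the orbits of $I$ acting on $\sigma$ by conjugation. The central subgroup $\exp\ii^k$ acts trivially. Split the filtration of $\ii$ and write $x=(x_j)=x^1+\dots+x^k$. For $y\in\ii^l$ with $l<k$, conjugation by $\exp y$ fixes $x^1,\dots,x^l$ and adds $([y,b_j'])_j$ to $x^{l+1}$. By the claim and Fact \ref{F:labute}, this defines an injective map of vector bundles $\gr^l\ii\to(\gr^{l+1}\ii)^g$ over $\HH_g$. Choose holomorphic complements to the images of these maps. Normalizing $x^2,\dots,x^k$ one after the other, we see that the points with all $x^{l+1}$ in these complements form a slice for a free action of $I/\exp\ii^k$.

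Finally, tangent vectors to $\widetilde D_k$ are cocycles in $Z^1(\bar\pi,\ii)$, and the vectors tangent to the orbit are the coboundaries.
\end{proof}

\subsection{Global period maps}
A representation, or a vector bundle, is \emph{unipotent of index at most $k$} if it has a filtration with $k$ graded pieces, all trivial and of arbitrary rank. Part (i) of the next lemma is due to Florentino and Ludsteck \cite{FL}.

\begin{lemma}\label{L:schottky}
\noindent
\begin{enumerate}[(i)]
\item If $\EE$ is a unipotent representation of $\bar\pi$, then $H^i(\bar\pi,\EE)\to H^i(C,E)$ is an isomorphism for all $i$. Every unipotent bundle of index at most $k$ comes from a unipotent representation of $\bar\pi$ of index at most $k$.
\item Let $\varpi\colon X\to B$ be a susy curve over a supermanifold whose underlying space is a ball, with $h^0(L)=0$ on all fibres. Then $\varpi_*\O_X=\O_B$, and $\Hom(\bar\pi,\O_B)\to R^1\varpi_*\O_X$ is an isomorphism.
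\end{enumerate}
\end{lemma}

\begin{proof}
A holomorphic differential with zero $\mathsf a$-periods vanishes. Hence $\Hom(\bar\pi,\C)\to H^1(C,\O)$ is injective, and so bijective. The first assertion of (i) follows by the five lemma. The second follows by induction on $k$, because extensions of $\O^r$ by $E$ are classified by $H^1(C,E)^r=H^1(\bar\pi,\EE)^r$.

For (ii), filter $\O_B$ and $\O_X$ by the powers of the ideal $\n$ generated by the odd functions of $B$. The graded pieces of $\O_X$ are $(\n^j/\n^{j+1})\otimes(\O_{\mathcal C}\oplus\mathcal L)$, where $(\mathcal C,\mathcal L)$ is the underlying family of spin curves. All direct images of $\mathcal L$ vanish, so the assertion holds on the graded pieces by the first sentence of the proof. We conclude by the five lemma.
\end{proof}

\begin{theorem}\label{T:albanese}
Let $X\to B$ be as in Lemma \ref{L:schottky}(ii), and fix an orientation preserving identification of its fundamental group with $\pi$. Locally on $B$, there is a family of Hodge subgroups $F\colon B/\Gamma\to\widetilde D_k$ which admits a $\pi$-equivariant morphism $\widetilde X\to G/F$ over $B$. It is unique up to conjugation, and so it defines a morphism $B/\Gamma\to D_k$.
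\end{theorem}

\begin{proof}
Under the identification $G/F=I$, an element $\gamma\in\pi$ acts by $x\mapsto\gamma x\sigma(\gamma)^{-1}$. So we look for a lift $\sigma\colon\bar\pi\to G(\O_B^\Gamma)$ of $\bar\pi\to\bar G$ and a morphism $\Psi\colon\widetilde X\to I$ such that
\begin{equation}\label{E:Psi}
\Psi(\gamma z)=\gamma\,\Psi(z)\,\sigma(\gamma)^{-1}.
\end{equation}
We show that, locally on $B$, a solution exists and is unique up to $(\sigma,\Psi)\mapsto(x^{-1}\sigma x,\Psi x)$ with $x\in I(\O_B^\Gamma)$.

Choose a chain of connected normal subgroups of $G$ from $I$ down to $1$, with one-dimensional central successive quotients. We solve \eqref{E:Psi} modulo each of them in turn. Modulo $I$ there is nothing to prove. In the inductive step we may replace $G$ by a quotient, and assume that the assertion is known modulo a central subgroup $\C\subset I$.

Lift $\sigma$ and $\Psi$ arbitrarily. This is possible because $\bar\pi$ is free and $G\to G/\C$ has a section as a map of varieties. The elements
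$$u_\gamma(z)=\Psi(\gamma z)^{-1}\gamma\,\Psi(z)\,\sigma(\gamma)^{-1}$$
lie in the central subgroup, so they are even functions on $\widetilde X$. They satisfy $u_{\gamma\gamma'}(z)=u_\gamma(\gamma'z)+u_{\gamma'}(z)$. Changing the lifts by $t\in\Hom(\bar\pi,\O_B^\Gamma)$ and by an even function $h$ on $\widetilde X$ adds $h(z)-h(\gamma z)-t(\gamma)$ to $u_\gamma(z)$. Now $H^1(\pi,\O(\widetilde X))$ injects into $H^1(X,\O_X)$. By Lemma \ref{L:schottky}(ii), after shrinking $B$, we can make $u$ vanish. Moreover $t$ is unique, and $h$ is unique up to a function on $B$. This proves existence. It also proves uniqueness, since by induction any two solutions can be made to agree modulo $\C$.

It remains to see that $\sigma$ defines Hodge subgroups. In $H_1(C,\C)$, write $\Psi=\sum\Psi_ia_i$ and $\sigma(\mathsf b_j)=b_j-\sum\tau_{ij}a_i$. Then \eqref{E:Psi} reads
$$\Psi_i(\mathsf a_jz)=\Psi_i(z)+\delta_{ij},\qquad \Psi_i(\mathsf b_jz)=\Psi_i(z)+\tau_{ij}.$$
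So the $\Psi_i$ are primitives of the normalized sections of the Berezinian, and $\tau$ is the super period matrix. It is symmetric by the bilinear relations (\cite[Section 2.8]{BR}, \cite[Section 8.2]{Wit}), and at each point of $B$ its value is a classical period matrix.
\end{proof}

Fix an even spin structure on the reference surface. Let $\Lambda_k$ be the image in $\mathrm{Out}(G_k)$ of its stabilizer in the mapping class group, regarded as a discrete group, and put $\N_{g,k}=[D_k/\Lambda_k]$. Cover $\sU_g$ by Kuranishi families, each with a marking that matches the spin structures. Where two charts overlap, the markings differ by a locally constant element of the stabilizer. The characterization of $F$ in Theorem \ref{T:albanese} does not involve the generators of $\pi$, so the two maps to $D_k$ differ by the same element. We obtain a morphism of \'etale groupoids, and hence the \emph{$k$-th period map}
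$$P_k\colon\sU_g/\Gamma\longrightarrow\N_{g,k}.$$
These maps are compatible with the projections $\N_{g,k+1}\to\N_{g,k}$. The stack $\N_{g,1}$ parametrizes principally polarized abelian varieties with an even symmetric theta divisor, and $P_1$ is the period map of \cite{CV}.

\begin{remark}
For a Riemann surface, the subgroup $F^0G$ defined by the mixed Hodge structure on $\pi$ is a Hodge subgroup, and the higher Albanese map of \cite{HZ} is an equivariant map $\widetilde C\to G/F^0G$. By uniqueness, $F$ is conjugate to $F^0G$. For a susy curve, $\pi\backslash G/F$ is therefore, locally on $B/\Gamma$, a family of ordinary complex manifolds deforming the $k$-th Albanese manifold of $C$. This comparison is not used in the proofs.
\end{remark}

\subsection{Infinitesimal period maps}
Assume that $h^0(L)=0$, so that all unipotent bundles are admissible. Define
$$\Sigma_k=\big\{[\omega'|\omega]_E \;:\; E\text{ unipotent of index at most }k,\ \omega\in H^0(KE),\ \omega'\in H^0(KE^*)\big\}.$$
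Taking direct sums of bundles shows that $\Sigma_k$ is a linear subspace of $W$.

\begin{theorem}\label{T:codiff}
The image of the codifferential of $P_k$ at $[C_L]$ is $\cl(\Sigma_k)\subset\m/\m^2$.
\end{theorem}

\begin{proof}
Let $(\sigma,\Psi)$ solve \eqref{E:Psi} on the family of Section \ref{S:kur}. Let $\mathcal I$ be the bundle associated with $(\ii,\mathrm{Ad}\,\sigma_0)$, which is unipotent of index at most $k$, and let $\varphi=\Psi_0^{-1}d\Psi_0$. By Lemmas \ref{L:domain} and \ref{L:schottky}(i), the tangent space of $D_k$ is a subspace of $H^1(C,\mathcal I)$. By Proposition \ref{P:var}, the image of the codifferential is then
$$\big\{\cl\,[\omega'|\varphi]_{\mathcal I}\;:\;\omega'\in H^0(K\mathcal I^*)\big\}\subset\cl(\Sigma_k).$$
For the opposite inclusion, let $E$ be unipotent of index at most $k$ and let $\omega\in H^0(KE)$. By \eqref{E:natural}, it is enough to find $\lambda\colon\mathcal I\to E$ with $\lambda\varphi=\omega$.

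The bundle $E$ comes from a representation $\EE$ of $\bar\pi$ of index at most $k$. A primitive $f\colon\widetilde C\to\EE$ of $\omega$ satisfies $f(\gamma z)=\gamma f(z)+c(\gamma)$ for a cocycle $c$. The affine maps $e\mapsto\gamma e+c(\gamma)$ are block unitriangular on $\EE\oplus\C$, with $k+1$ blocks. So this action of $\pi$ extends to an affine action of $G$ on $\EE$. Its linear part factors through $\bar G$, and hence $I$ acts by translations. This gives a $\bar\pi$-equivariant linear map $\lambda\colon\ii\to\EE$.

Put $f_1(z)=\Psi_0(z)\cdot 0$ and $c_1(\gamma)=\sigma_0(\gamma)\cdot 0$. Then $df_1=\lambda\varphi$, and $c_1$ is a cocycle of $\bar\pi$. By \eqref{E:Psi},
$$f_1(\gamma z)=\gamma f_1(z)+c(\gamma)-c_1(\gamma).$$
Thus the holomorphic function $f-f_1$ has monodromy $c_1$, which means that $c_1$ maps to zero in $H^1(C,E)$. By Lemma \ref{L:schottky}(i), $c_1$ is a coboundary. So, up to a constant, $f-f_1$ is a section of $E$. Such sections are constant, again by Lemma \ref{L:schottky}(i). Hence $\omega=df=df_1=\lambda\varphi$.
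\end{proof}

For $k=1$ this is the description of the infinitesimal period map given in \cite[Theorem 6.5]{CV}.

\section{The Torelli theorem}\label{sec:torelli}

In this section $h^0(L)=0$. We write $S=S_{\O}$, so that $S(x,y)=-S(y,x)$. For $w\in C$, the section $S_w=S(\cdot,w)$ spans $H^0(L(w))$. Its divisor $D_w$ has degree $g$ and does not contain $w$. We put
$$U_w=\{\alpha S_w:\alpha\in H^0(K(-w))\}=H^0(KL(-D_w))\subset V .$$
This space has dimension $g-1$.

\begin{lemma}\label{L:basis}
If $\alpha\in H^0(K)$ has distinct zeros $w_1,\dots,w_{2g-2}$, then the sections $\alpha S_{w_i}\in U_{w_i}$ form a basis of $V$.
\end{lemma}

\begin{proof}
The section $\alpha S_{w_i}$ vanishes at $w_j$ if and only if $j\neq i$.
\end{proof}

Since $|K|$ has no base points, we can always choose such an $\alpha$ whose zeros avoid a given finite set.

\subsection{Triangular bundles}
Let $Z\subset C$ be a finite set. For each $w\in Z$, choose a coordinate $z_w$ centred at $w$ and a strictly upper triangular $r\times r$ matrix $N_w$ with $N_w^2=0$. Let $E$ be the sheaf of meromorphic column vectors $e$ which are holomorphic off $Z$ and such that $(1-N_w/z_w)e$ is holomorphic at each $w\in Z$. This is a unipotent bundle of index at most $r$. The sections of $E^*$ are the row vectors $e'$ such that $e'(1+N_w/z_w)$ is holomorphic at $w$.

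Suppose that $N_w=\left(\begin{smallmatrix}0&M_w\\0&0\end{smallmatrix}\right)$ for a fixed block decomposition. Then $E$ has index at most two. Every bundle of index at most two arises in this way, because simple polar parts span $H^1(C,\O)$. Comparing poles in $x$, we find
\begin{equation}\label{E:szego2}
S_E(x,y)=\begin{pmatrix}S(x,y)&\sum_{w\in Z}S(x,w)M_wS(w,y)\\0&S(x,y)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:span}
\noindent
\begin{enumerate}[(i)]
\item The map $\Res\colon\Sigma_2\to H^0(K^2)$ is surjective.
\item For every $w\in C$, we have $U_w\otimes U_w\subset\Sigma_2$.
\item If $v\neq w$ and $S(v,w)\neq0$, then $U_v\otimes U_w\subset\Sigma_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q\in H^0(K^2)$. Choose $\alpha\in H^0(K)$ with reduced divisor $Z$, and $\beta\in H^0(K)$ with no zeros on $Z$. Take $r=2$, and choose the numbers $M_w$ so that $Q/\alpha-M_w\beta/z_w$ is holomorphic at $w$. Then $\omega=(Q/\alpha,\beta)^t$ is a section of $KE$, and $\omega'=(\alpha,0)$ is a section of $KE^*$. We have $\omega'\omega=Q$.

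(ii) Take $r=2$, $Z=\{w\}$ and $M_w=1$. If $\alpha,\beta\in H^0(K(-w))$, then $\omega=(0,\beta)^t$ and $\omega'=(\alpha,0)$ are sections of $KE$ and $KE^*$. By \eqref{E:szego2}, $[\omega'|\omega]_E=-\alpha S_w\otimes\beta S_w$.

(iii) Take $r=3$ and $Z=\{v,w\}$, and let $N_v$ and $N_w$ be the elementary matrices $e_{12}$ and $e_{23}$. For $y\notin Z$, the last column of $S_E(x,y)$ is the unique section of $LE(y)$ with residue $(0,0,1)^t$ at $y$. This section is
$$\big(S(x,v)S(v,w)S(w,y),\ \ S(x,w)S(w,y),\ \ S(x,y)\big)^t .$$
If $\alpha\in H^0(K(-v))$ and $\beta\in H^0(K(-w))$, then $\omega=(0,0,\beta)^t$ and $\omega'=(\alpha,0,0)$ are sections of $KE$ and $KE^*$. We get
$$[\omega'|\omega]_E=-S(v,w)\;\alpha S_v\otimes\beta S_w .\qedhere$$
\end{proof}

\subsection{The third period map}

\begin{theorem}\label{T:torelli}
For every $g\geq2$, the map $P_3\colon\sU_g/\Gamma\to\N_{g,3}$ is injective on complex points and is an immersion at every point. In particular, the local ring of $D_3$ at $P_3([C_L])$ surjects onto the ring $R$ of germs of even functions on the Kuranishi space of $C_L$.
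\end{theorem}

\begin{proof}
Choose $\alpha\in H^0(K)$ with distinct zeros $v_i$. Then choose $\beta\in H^0(K)$ with distinct zeros $w_j$, avoiding the points $v_i$ and the divisors $D_{v_i}$. By Lemma \ref{L:basis}, the tensors $\alpha S_{v_i}\otimes\beta S_{w_j}$ form a basis of $V\otimes V$. By Lemma \ref{L:span}(iii) they lie in $\Sigma_3$. Together with Lemma \ref{L:span}(i) and \eqref{E:W}, this gives $\Sigma_3=W$. By Theorem \ref{T:codiff}, the codifferential of $P_3$ is surjective. A homomorphism of analytic local algebras which is surjective on cotangent spaces is surjective.

Injectivity on points already holds for $P_1$. Indeed, by the classical Torelli theorem, an isomorphism of polarized Jacobians comes, up to sign, from an isomorphism of curves. Multiplication by $-1$ preserves every symmetric theta divisor, so the isomorphism of curves matches the theta characteristics.
\end{proof}

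\subsection{The second period map}
We first compute the kernel of the differential.

\begin{proposition}\label{P:kernel}
The kernel of $dP_2$ at $[C_L]$ is isomorphic to the space of alternating forms on $V$ for which all the subspaces $U_w$ are isotropic.
\end{proposition}

\begin{proof}
By Theorem \ref{T:codiff} and Lemma \ref{L:span}(i), the cokernel of the codifferential is the quotient of $\bigwedge^2V$ by $\cl(\Sigma_2\cap(V\otimes V))$. By Lemma \ref{L:span}(ii), it is enough to show that every $\psi\in\Sigma_2$ with $\Res\psi=0$ lies in $\sum_wU_w\otimes U_w$.

Put $H=H^0(K)$. Write $\psi=[\omega'|\omega]_E$ with $E$ as in \eqref{E:szego2}, $\omega=(\omega_1,\omega_2)^t$ and $\omega'=(\omega_1',\omega_2')$. The components $\omega_2$ and $\omega_1'$ are holomorphic, while $\omega_1$ and $\omega_2'$ have at most simple poles on $Z$. Thus
$$\psi=(\Xi_1+\Xi_2)(x,y)\,S(x,y)+\sum_{w\in Z}\Upsilon_w(x,y)\,S(x,w)S(w,y),$$
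with $\Xi_1\in H\otimes H^0(K(Z))$, $\Xi_2\in H^0(K(Z))\otimes H$ and $\Upsilon_w\in H\otimes H$. The hypothesis says that $\Xi_1+\Xi_2$ vanishes on the diagonal.

Let $M$ be the kernel of the evaluation map $H\otimes\O\to K$. The tensor square of this two-term complex gives an exact sequence
$$0\to M\otimes M\to H\otimes H\otimes\O\to(H\otimes K)\oplus(K\otimes H)\to K^2\to0 .$$
We may add points to $Z$, with $M_w=0$, until $H^1(M\otimes M(Z))=0$. Then there is $\Phi(x,y;z)\in H\otimes H\otimes H^0(\O(Z))$ such that $\Xi_1=\Phi(x,y;y)$ and $\Xi_2=-\Phi(x,y;x)$. The residue theorem for the differential $S(x,z)S(z,y)\Phi(x,y;z)$ in the variable $z$ gives
$$(\Xi_1+\Xi_2)\,S(x,y)=-\sum_{w\in Z}S(x,w)S(w,y)\Res_{z=w}\Phi\,dz_w .$$
Hence $\psi=\sum_w\Upsilon_w'(x,y)S(x,w)S(w,y)$ for some $\Upsilon_w'\in H\otimes H$. Only the term indexed by $w$ can have a pole along $x=w$ or $y=w$, and $\psi$ has none. So $\Upsilon_w'\in H^0(K(-w))^{\otimes2}$, and that term lies in $U_w\otimes U_w$.
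\end{proof}

The zero divisor of $S$ in $C\times C$ is the \emph{Scorza correspondence} \cite{DK}. It is symmetric and disjoint from the diagonal, and its fibre over $w$ is $D_w$. A \emph{quadrilateral} consists of points $w\neq w'$ and $z\neq z'$ such that $z$ and $z'$ both belong to $D_w$ and to $D_{w'}$.

\begin{lemma}\label{L:criterion}
Let $g\geq3$. If the Scorza correspondence is reduced and has only finitely many quadrilaterals, then $P_2$ is an immersion at $[C_L]$.
\end{lemma}

\begin{proof}
Let $\mu$ be an alternating form as in Proposition \ref{P:kernel}. Take a general point $w$ and any $z\in D_w$. Then $D_w$ and $D_z$ are reduced, and $w$ lies on no quadrilateral.

Let $w'\in D_z-w$. The greatest common divisor of $D_w$ and $D_{w'}$ is $z$, so
$$U_w\cap U_{w'}=H^0(KL(-D_w-D_{w'}+z))\cong H^0(L(z-w-w'))$$
has dimension at most one. Therefore $U_w+U_{w'}$ has dimension at least $2g-3$, and it equals the hyperplane $V_z=H^0(KL(-z))$ of $V$.

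The product $S_{w'}S_z$ is a holomorphic differential, which vanishes at all the points of $D_z$ except $w'$. So $S_wS_{w'}S_z$ lies in $U_w$, and by symmetry it also lies in $U_{w'}$. Hence it is $\mu$-orthogonal to $U_w+U_{w'}=V_z$. As $w'$ runs through $D_z-w$, the differentials $S_{w'}S_z$ form a basis of $H^0(K(-w))$. It follows that $\mu(U_w,V_z)=0$.

The hyperplanes $V_z$ with $z\in D_w$ intersect in $U_w$, which has codimension $g-1\geq2$. So they span $V$, and $\mu(U_w,V)=0$ for general $w$. By Lemma \ref{L:basis}, $\mu=0$.
\end{proof}

To find curves satisfying this criterion we use two known results.

\begin{fact}\label{F:known}
\noindent
\begin{enumerate}[(i)]
\item \textup{(\cite{CGT})} The curves of genus $g$ whose Jacobian has endomorphism ring larger than $\Z$ form a countable union of subvarieties of the moduli space, each of dimension at most $2g-2$.
\item \textup{(\cite{PS})} A theta divisor on a principally polarized abelian variety of dimension $g$ contains at most $4^g-3^g$ two-torsion points. In particular, every curve of genus $g$ has at least $3^g$ ineffective theta characteristics.
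\end{enumerate}
\end{fact}

\begin{lemma}\label{L:trigonal}
For every $g\geq3$, some spin curve with $h^0(L)=0$ satisfies the hypotheses of Lemma \ref{L:criterion}.
\end{lemma}

\begin{proof}
By Fact \ref{F:known}(i), there is a curve $C$ with $\End J(C)=\Z$ and a base point free pencil $|A|$ of degree $3$. Let $L$ be any ineffective theta characteristic.

The following argument for reducedness is from \cite{DK}. The N\'eron--Severi group of $C\times C$ is generated by the two fibre classes $f_1,f_2$ and by $\Delta$. Let $T\equiv n_1f_1+n_2f_2+n\Delta$ be a component of the Scorza correspondence. From $T\cdot\Delta=0$ we get $n_1+n_2=n(2g-2)$. Hence $0<T\cdot(f_1+f_2)=2gn$, and $n\geq1$. The whole correspondence has $n=1$, so it is reduced and irreducible.

Since $L$ has no cohomology, $H^0(LA)$ restricts isomorphically to every divisor of $|A|$. So $|LA|$ defines a morphism $u\colon C\to\PP^2$. If $t_0,t_1$ is a basis of $H^0(A)$, then
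$$\big(t_0(x)t_1(y)-t_1(x)t_0(y)\big)S(x,y)\in H^0(LA)\otimes H^0(LA)$$
is a symmetric bilinear form on $H^0(LA)^*$. It is non-degenerate, because the three points of a reduced divisor of $|A|$ give an orthogonal basis of non-isotropic vectors. If $z\in D_w$, then $u(z)$ and $u(w)$ are orthogonal. Two planes in $\C^3$ cannot be orthogonal, so every quadrilateral has $u(w)=u(w')$ or $u(z)=u(z')$. If $u$ is birational onto its image, there are therefore finitely many quadrilaterals.

Suppose that $u$ is not birational. As $J(C)$ is simple, the image of $u$ is a rational curve, of some degree $d\geq2$. Then $LA=N^d$, where $N$ is the pull-back of $\O(1)$ under a map $C\to\PP^1$. From $3=h^0(LA)\geq d+1$ we get $d=2$ and $\deg N=(g+2)/2$. The map $C\to\PP^1\times\PP^1$ given by $A$ and $N$ is birational onto its image: otherwise $N=A^j$ with $j\geq 1$, and $L=A^{2j-1}$ would be effective. The image has arithmetic genus $2(\deg N-1)=g$, so the map is an embedding. By adjunction, $K=A^{\deg N-2}N$. Thus $N$, and with it $L=N^2A^{-1}$, is determined by $A$.

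So $u$ is birational for all but at most one ineffective $L$, and we conclude by Fact \ref{F:known}(ii).
\end{proof}

The exceptions that we know are curves with separated variables.

\begin{proposition}\label{P:separated}
Let $r_1,r_2\colon\PP^1\to\PP^1$ have degrees $d\geq3$ and $e\geq2$, and no common critical value. Let
$$C=\{r_1(s)=r_2(t)\}\subset\PP^1\times\PP^1,\qquad L=\O_C(d-1,-1).$$
Then $C$ is smooth of genus $(d-1)(e-1)$, and $L$ is an ineffective theta characteristic. The kernel of $dP_2$ at $[C_L]$ has dimension at least $\binom{d-1}{2}$.
\end{proposition}

\begin{proof}
The curve $C$ is a smooth member of $|\O(d,e)|$, and $\O_C(d,0)\cong\O_C(0,e)$. So $L^2\cong\O_C(d-2,e-2)=K$. The bundles $\O(d-1,-1)$ and $\O(-1,-1-e)$ on $\PP^1\times\PP^1$ have no cohomology, and hence $h^0(L)=0$.

The sequence $0\to\O(d-3,-3)\to\O(2d-3,e-3)\to KL\to0$ gives a surjection
$$\partial\colon V\to H^0(\PP^1,\O(d-3))\otimes H^1(\PP^1,\O(-3)).$$
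Let $l_w\in H^0(\O(0,1))$ be a non-zero section vanishing at $w$. Then $l_wS_w$ is a holomorphic section of $\O_C(d-1,0)$. It lifts to $\PP^1\times\PP^1$, because $H^1(\O(-1,-e))=0$. Every $\alpha\in H^0(K)$ lifts as well. So $l_w\cdot\partial(\alpha S_w)=0$ for $\alpha\in H^0(K(-w))$. This means that $\partial(U_w)$ lies in $H^0(\O(d-3))\otimes\ker l_w$, where $\ker l_w$ is a line in the plane $H^1(\O(-3))$.

Take the tensor product of any symmetric form on $H^0(\O(d-3))$ with a symplectic form on this plane. Its pull-back to $V$ is alternating and vanishes on every $U_w$. Now apply Proposition \ref{P:kernel}.
\end{proof}

\begin{theorem}\label{T:second}
\noindent
\begin{enumerate}
\item If $g\geq3$, then $P_2$ is an immersion on a dense Zariski open subset of $\sU_g/\Gamma$.
\item The map $P_2$ is not an immersion at any hyperelliptic point. For all $d,e\geq3$, it is not an immersion at some non-hyperelliptic points of genus $(d-1)(e-1)$.
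\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{P:kernel}, $P_2$ is an immersion exactly when the spaces $\bigwedge^2U_w$ span $\bigwedge^2V$. This is a Zariski open condition. It is satisfied somewhere by Lemmas \ref{L:criterion} and \ref{L:trigonal}, and the moduli space of even spin curves is irreducible. This proves (1).

The ineffective theta characteristics of a hyperelliptic curve correspond to the partitions of its $2g+2$ branch points into two halves \cite[Chap. IIIa, Section 6]{Mum}. Let $r_1$ have simple zeros on one half and simple poles on the other. Then the curve is $r_1(s)=t^2$, and the theta characteristic is $\O_C(g,-1)$. So Proposition \ref{P:separated} applies, with $d=g+1$ and $e=2$. For $d,e\geq3$, the curves of that proposition have very ample canonical bundle.
\end{proof}

\section{Twisted periods}\label{sec:twisted}

In this section $(C,L)$ is an arbitrary spin curve, and $\varpi\colon X\to B$ is the family of Section \ref{S:kur}. We put
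$$J=\mathrm{Pic}^0(C),\qquad\Theta=\{\xi\in J:h^0(L\xi)>0\},\qquad J^\circ=J\setminus(\Theta\cup\{0\}).$$

\subsection{The twisted period maps}
Let $\xi\in J^\circ$, and let $\chi$ be the unitary character of $\pi$ which defines it. We have the Hodge sequence
$$0\to H^0(K\xi)\to H^1(C,\chi)\to H^1(\xi)\to0 .$$
Choose a complement $H'$ of $H^0(K\xi)$ in $H^1(C,\chi)$. Filtering by the powers of $\n$ as in Lemma \ref{L:schottky}(ii), and using $h^0(\xi)=h^0(L\xi)=0$, we see that $H'\otimes\O_B\to R^1\varpi_*(\O_X\otimes\chi)$ is an isomorphism near $0$. Therefore
$$F_\chi=\ker\big(H^1(C,\chi)\otimes\O_B\to R^1\varpi_*(\O_X\otimes\chi)\big)$$
is the graph of an even map $H^0(K\xi)\otimes\O_B\to H'\otimes\O_B$. After shrinking $B$, it defines the \emph{twisted period map}
$$P^\xi\colon B/\Gamma\to\mathrm{Gr}\big(g-1,H^1(C,\chi)\big).$$

The tangent space of the Grassmannian at $P^\xi(0)$ is $H^1(\xi)\otimes H^1(\xi^{-1})$, which is the space of bilinear forms on $H^0(K\xi^{-1})\times H^0(K\xi)$. These spaces are the fibres of a vector bundle $\Q$ on $J\setminus\{0\}$.

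\begin{lemma}\label{L:dtwisted}
Up to a universal sign, for every tangent vector $v$ at $[C_L]$ we have
$$dP^\xi(v)(\omega',\omega)=v\big(\cl\,[\omega'|\omega]_\xi\big).$$
\end{lemma}

\begin{proof}
Let $c\in Z^1(\pi,\chi)\otimes R$ represent a section of $F_\chi$ with value $\omega$ at $0$. There is an even function $f$ on $\widetilde X$ with $f(\gamma z)=\chi(\gamma)f(z)+c(\gamma)$, and its restriction to $\widetilde C$ has differential $\omega$. Let $G$ be the affine group of $\C$ and $I$ the subgroup of translations. Apply Proposition \ref{P:var} with $\rho(\gamma)e=\chi(\gamma)e$, with $\sigma(\gamma)e=\chi(\gamma)e-c(\gamma)$, and with $\Psi$ the translation by $f$. Then $E=\xi$, $\varphi=\omega$ and $t=-(c-c(0))$.
\end{proof}

\subsection{The infinitesimal twisted period map}
We use the following case of \cite[Theorem 2.5]{PP}.

\begin{fact}[Pareschi--Popa]\label{F:PP}
Let $\mathcal F$ be a coherent sheaf on an abelian variety $A$. Assume that, for each $i>0$, the set of $\mathcal P\in\mathrm{Pic}^0(A)$ with $H^i(\mathcal F\otimes\mathcal P)\neq0$ is empty or has codimension greater than $i$. Let $\mathcal H$ be an ample line bundle. Then, as $\mathcal P$ varies in any non-empty Zariski open subset of $\mathrm{Pic}^0(A)$, the products $H^0(\mathcal F\otimes\mathcal P)\cdot H^0(\mathcal H\otimes\mathcal P^{-1})$ span $H^0(\mathcal F\otimes\mathcal H)$.
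\end{fact}

\begin{theorem}\label{T:twisted}
The assignment $v\mapsto(dP^\xi(v))_{\xi\in J^\circ}$ defines a linear map
$$T_{[C_L]}(\sM_g/\Gamma)\to H^0\big(J\setminus\{0\},\Q(\Theta)\big)^+ .$$
It is injective if $g\geq3$, and bijective if $g\geq4$.
\end{theorem}

\begin{proof}
A linear form $v\in W^*$ defines a section $\Phi(v)$ of $\Q$ over $J^\circ$, by $\Phi(v)_\xi(\omega',\omega)=v[\omega'|\omega]_\xi$. In the classical formula for $S_\xi$ \cite[Chap. II]{Fay}, the only denominator which depends on $\xi$ is the theta function of $\Theta$. So $\Phi(v)$ has at most a simple pole along $\Theta$, and we get a map
$$\Phi\colon W^*\to H^0\big(J\setminus\{0\},\Q(\Theta)\big).$$
It commutes with the involutions, because $S_{\xi^{-1}}(x,y)=-S_\xi(y,x)$. By \eqref{E:tangent} and Lemma \ref{L:dtwisted}, it is enough to show that $\Phi$ is injective for $g\geq3$, and that its target has dimension $\dim W$ for $g\geq4$.

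Let $\nu\colon C\times C\to J$ be the difference map. Recall that $\nu^*\O(\Theta)=L\boxtimes L(\Delta)$, see \cite{BZB}. We identify $J$ with its dual so that $\nu^*\mathcal P_\xi=\xi^{-1}\boxtimes\xi$. Put $\mathcal F=\nu_*K_{C\times C}$, so that $H^0(\mathcal F(\Theta))=W$.

The map $\nu$ is generically finite onto its image. By Grauert--Riemenschneider vanishing, $R^i\nu_*K_{C\times C}=0$ for $i>0$, and hence
$$H^i(\mathcal F\otimes\mathcal P_\xi)=H^i(C\times C,K\xi^{-1}\boxtimes K\xi).$$
For $i>0$ this vanishes unless $\xi=0$ and $i\leq2$. So Fact \ref{F:PP} applies when $g\geq3$. For $\xi\in J^\circ$, a section of $\O(\Theta)\otimes\mathcal P_\xi^{-1}$ pulls back to a section of $L\xi\boxtimes L\xi^{-1}(\Delta)$, that is, to a multiple of $S_\xi$. It follows that the elements $[\omega'|\omega]_\xi$ with $\xi\in J^\circ$ span $W$. Thus $\Phi$ is injective.

Now let $g\geq4$. Let $\mathcal P'$ be the pull-back of the Poincar\'e bundle to $C\times C\times J$, and let $p$ be the projection to $J$. Locally, $Rp_*\mathcal P'$ is a complex of vector bundles in degrees $0,1,2$. Away from the origin it is exact in degrees $0$ and $1$. By the acyclicity lemma, the same holds at the origin. So $\overline\Q=R^2p_*\mathcal P'$ is an extension of $\Q$ to $J$ of projective dimension at most $2$. Its depth at the origin is at least $g-2\geq2$, and therefore
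$$H^0(J\setminus\{0\},\Q(\Theta))=H^0(J,\overline\Q(\Theta))=H^2\big(C\times C\times J,\mathcal P'\otimes p^*\O(\Theta)\big).$$
The Fourier--Mukai transform of the symmetric principal polarization $\O(\Theta)$ is $\O(-\Theta)$, placed in degree zero \cite[Proposition 3.11]{Muk}. Projecting to $C\times C$, the last group becomes $H^2(C\times C,L^{-1}\boxtimes L^{-1}(-\Delta))$. By Serre duality this is $W^*$.
\end{proof}

\subsection{Prym varieties}
Call a subgroup $H\subset J$ of prime order $\ell$ \emph{admissible} if $H\setminus\{0\}\subset J^\circ$. It defines a cyclic \'etale cover of $X$. The non-invariant part of the first cohomology of this cover is $\bigoplus H^1(C,\chi)$, where $\chi$ runs over the characters of the non-zero elements of $H$.

The submodule $\bigoplus F_\chi$ is Lagrangian. Indeed, the canonical derivation $\O_X\to\Ber(X)$ is a resolution of $\varpi^{-1}\O_B$, see \cite[Section 2]{FKP}. It is a differential graded algebra with nothing in degree two. The classes in $F_\chi$ come from sections of $\Ber(X)\otimes\chi$, so their cup products vanish. Positivity is a condition on the points of $B$, where it is classical. We thus get a map
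$$P^H\colon B/\Gamma\to\HH_{(\ell-1)(g-1)},$$
that is, a family of ordinary polarized abelian varieties over $B/\Gamma$. We call it the \emph{Prym variety} of the cover.

\begin{theorem}\label{T:prym}
For every $g\geq3$ there is a number $\ell_0(g)$ with the following property. For every prime $\ell>\ell_0(g)$ and every spin curve $(C,L)$ of genus $g$, the product of the maps $P^H$, over the admissible subgroups of order $\ell$, is an immersion at $[C_L]$.
\end{theorem}

\begin{proof}
For a non-zero tangent vector $v$, let
$$Z_v=\Theta\cup\{0\}\cup\{\xi\in J^\circ:dP^\xi(v)=0\}.$$
By Theorem \ref{T:twisted}, this is a proper Zariski closed subset of $J$. By Lemma \ref{L:dtwisted}, as $(C,L,v)$ varies these subsets form an algebraic family over a base of finite type. By noetherian induction there is an integer $e$, depending only on $g$, such that each $Z_v$ is contained in a divisor $D\in|e\Theta|$. It is enough to find a subgroup $H$ of order $\ell$ such that $H\setminus\{0\}$ is disjoint from $D$. For then $H$ is admissible and $dP^H(v)\neq0$.

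Let $Y$ be the intersection of $g-1$ general members of $|3\Theta|$ through the origin. It is a smooth curve which is not contained in the image of $D$ under multiplication by $\ell$. By the Lefschetz theorem, $Y$ is connected and $\pi_1(Y)\to\pi_1(J)$ is onto. So $[\ell]^{-1}Y$ is an irreducible curve which contains $J[\ell]$ and is not contained in $D$. Hence
$$\#(J[\ell]\cap D)\leq[\ell]^{-1}Y\cdot D=\ell^{2g-2}\,3^{g-1}e\,g! .$$
There are more than $\ell^{2g-1}$ subgroups of order $\ell$, and any two meet only at the origin. So we can take $\ell_0(g)=3^{g-1}e\,g!$.
\end{proof}

\begin{remark}\label{R:genus2}
In genus two, first pass to a connected \'etale double cover $C'\to C$, which has genus three. Pull-back is injective on $H^1(K^{-1})$ and on $H^1(L^{-1})$, so the Kuranishi space of $C_L$ embeds in that of the cover. A surjection of local superrings is surjective on even parts, so the same holds for the bosonic quotients. Applying Theorem \ref{T:prym} to $C'$, we conclude that for every $g\geq2$, and at every point, $\sM_g/\Gamma$ is locally embedded in a product of Siegel spaces by the Prym varieties of finitely many \'etale covers.
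\end{remark}

\end{document}
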